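\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\HL}{\mathcal M}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Dimension-Free Reverse Riesz Inequality]{Dimension-Free Reverse Riesz Inequality and the Poincar\'e Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 58J35, 46E36}
\keywords{Reverse Riesz inequality, Poincar\'e inequality, dimension-free estimates, product manifolds}

\begin{abstract}
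Let $M$ be a complete manifold with the doubling property and the $L^2$ Poincar\'e inequality, and let $1<q<2$. We prove that the reverse Riesz inequality $\|\Delta^{1/2}g\|_q\le C\|\nabla g\|_q$ holds on all Cartesian powers $M^N$, with $C$ independent of $N$, if and only if $M$ satisfies the $L^q$ Poincar\'e inequality.

One implication is a dimension-free form of a theorem of Auscher and Coulhon. It needs no curvature bound and applies when the dual Riesz transform estimate is false. The other is a converse to their theorem which fails on a single manifold. In particular, the reverse Riesz inequality does not tensorize in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On $\mathbb R^n$ the norms $\|\nabla g\|_p$ and $\|\Delta^{1/2}g\|_p$ are equivalent for $1<p<\infty$. Two lines of research on this classical fact began in 1983. Stein \cite{St83} showed that the constants can be taken independent of $n$, and Strichartz \cite{Str} asked on which complete manifolds the equivalence survives. This paper concerns the place where the two lines meet.

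We first fix the notation. Let $M$ be a complete, connected, non-compact Riemannian manifold with measure $\mu$, gradient $\nabla$ and non-negative Laplacian $\Delta$. Put $P_t=e^{-t\Delta}$. The Riesz inequality and its reverse are
\begin{align}
\|\nabla g\|_p&\le C\|\Delta^{1/2}g\|_p\quad\forall g\in C_c^\infty(M),\tag{$\mathrm R_p$}\label{R}\\
\|\Delta^{1/2}g\|_q&\le C\|\nabla g\|_q\quad\forall g\in C_c^\infty(M).\tag{$\mathrm{RR}_q$}\label{RR}
\end{align}
By duality, $(\mathrm R_{q'})$ implies \eqref{RR}, where $1/q+1/q'=1$; see \cite{CD}. Write $V(x,r)=\mu(B(x,r))$, and let $g_B$ be the mean of $g$ over $B$. The two geometric conditions of interest are doubling,
\begin{equation}\tag{$\mathrm D$}\label{D}
V(x,2r)\le CV(x,r)\quad\forall x\in M,\ \forall r>0,
\end{equation}
and the Poincar\'e inequality: for every ball $B$ of radius $r$ and every locally Lipschitz $g$,
\begin{equation}\tag{$\mathrm P_q$}\label{P}
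\int_B|g-g_B|^q\,d\mu\le Cr^q\int_B|\nabla g|^q\,d\mu.
\end{equation}

We recall what is known on a single manifold. Chen, Jiang, Li and Li \cite{CJLL} proved that $\nabla\Delta^{-1/2}$ is always of weak type $(1,1)$, with an absolute constant. Hence \eqref{R} for $p\le2$ and \eqref{RR} for $q\ge2$ hold with constants depending only on the exponent. For $p>2$, under \eqref{D} and $(\mathrm P_2)$, the inequality \eqref{R} is governed by gradient estimates for the heat semigroup \cite{ACDH}. It can fail for large $p$ even when $M$ is bi-Lipschitz to $\mathbb R^n$, as asymptotically conic metrics show \cite{GH}.

The reverse inequality for $q<2$ is more robust. Auscher and Coulhon \cite{AC} proved that \eqref{D} and $(\mathrm P_{q_0})$ imply \eqref{RR} for $q_0<q<2$. The Poincar\'e inequality is not necessary, however. On manifolds with several ends and in related settings it can be replaced by a Hardy inequality; see Devyver and Russ \cite{DR} and He \cite{He1,He2}. The constants obtained in these works depend on the dimension.

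Dimension-free bounds are known for the Gaussian measure \cite{Me}, under non-negative Ricci curvature \cite{Ba}, and for products of one-dimensional operators whose commutators have a sign \cite{Wr}. Recently Chen, Duong, Li and Yan \cite{CDLY} obtained them under the sole condition $|\nabla P_tg|^2\le C_0P_t|\nabla g|^2$, which passes to products (see \cite{BGS} for such tensorization results). In each of these settings $(\mathrm R_{q'})$ holds, so none of them reaches the range in which only the reverse inequality is true.

Two questions therefore remain. Is there a dimension-free reverse Riesz inequality beyond the dual range, without curvature assumptions? And is there a converse to the theorem of Auscher and Coulhon? We show that the two questions have a common answer.

\begin{definition}
We say that $M$ satisfies the \emph{dimension-free reverse Riesz inequality} in $L^q$ if \eqref{RR} holds on the Riemannian product $M^N$ for every $N\ge1$, with a constant independent of $N$.
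\end{definition}

Our main results are the following.

\begin{theorem}\label{main}
Let $M$ satisfy \eqref{D} and $(\mathrm P_2)$, and let $1<q<2$. The following are equivalent.
\begin{enumerate}
\item[(a)] $M$ satisfies \eqref{P}.
\item[(b)] $M$ satisfies the dimension-free reverse Riesz inequality in $L^q$.
\item[(c)] There is $C$ such that, for all $N\ge1$, $t>0$ and $g\in C_c^\infty(M^N)$,
\[
\|g-P_tg\|_q\le C\sqrt t\,\|\nabla g\|_q .
\]
\end{enumerate}
\end{theorem}

In the positive direction the factors may be different.

\begin{theorem}\label{suff}
Let $1\le q_0<q<2$. Suppose that $M_1,\dots,M_N$ satisfy \eqref{D} and $(\mathrm P_{q_0})$ with common constants. Then \eqref{RR} holds on $M_1\times\dots\times M_N$, with a constant depending only on $q$, $q_0$ and those constants.
\end{theorem}

Theorem~\ref{suff} does not follow by applying \cite{AC} to the product, whose doubling constant grows exponentially in $N$. In Section~\ref{sec:ex} we give a surface with \eqref{D}, $(\mathrm P_2)$ and \eqref{RR} on which \eqref{P} fails. So the powers $M^N$ cannot be omitted from Theorem~\ref{main}.

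\section{Heat Kernel and Semigroup Estimates}\label{sec:prelim}

We collect here the known results that we use. Functions are real-valued, $A\lesssim B$ means $A\le CB$, and $\HL$ is the uncentred Hardy--Littlewood maximal operator. We omit $d\mu$ when no confusion can arise. In (i)--(iii) the constants depend only on the exponents, the indicated parameters and the constants in the hypotheses.

(i) Under \eqref{D}, the inequality \eqref{P} is equivalent to its weak form
\begin{equation}\label{weakP}
(|g-g_B|)_B\le Cr\big((|\nabla g|^q)_{\lambda B}\big)^{1/q},
\end{equation}
with any fixed $\lambda\ge1$; see \cite{HK}. In particular \eqref{P} implies $(\mathrm P_s)$ for $s>q$. By the theorem of Keith and Zhong \cite{KZ}, if $q>1$, then \eqref{D} and \eqref{P} also imply $(\mathrm P_s)$ for some $1<s<q$.

(ii) Under \eqref{D} and $(\mathrm P_2)$ we have $\mu(M)=\infty$ and $P_t1=1$, and the heat kernel satisfies
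\begin{equation}\label{gauss}
p_t(x,y)\ge\frac{c\,e^{-Cd(x,y)^2/t}}{V(x,\sqrt t)},\qquad
p_t(x,y)+t|\partial_tp_t(x,y)|\le\frac{C\,e^{-cd(x,y)^2/t}}{V(x,\sqrt t)}.
\end{equation}
Moreover, the parabolic Harnack inequality gives, for $u\ge0$ and $\Lambda\ge2$,
\begin{equation}\label{harnack}
P_su(x)\le C_\Lambda P_tu(y)\qquad\text{if }2s\le t\le\Lambda s,\quad d(x,y)^2\le\Lambda t.
\end{equation}
These are theorems of Grigor'yan and Saloff-Coste; see \cite[Chapter 5]{SC}. By \eqref{gauss}, $P_tu\lesssim\HL u$. Also, for each $\Lambda\ge1$ there is $K_1\ge1$ such that
\begin{equation}\label{tail}
P_tu(x)\lesssim\HL\big(u\one_{B(x_0,2\Lambda\ell)}\big)(x)+P_{K_1\ell^2}u(x_0)
\end{equation}
whenever $d(x,x_0)\le\Lambda\ell$ and $t\le\Lambda\ell^2$. Indeed, for $z\notin B(x_0,2\Lambda\ell)$, \eqref{gauss} and \eqref{D} give
\[
p_t(x,z)\lesssim V(x_0,\ell)^{-1}e^{-c_\Lambda d(x_0,z)^2/\ell^2}\lesssim p_{K_1\ell^2}(x_0,z).
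\]

(iii) Under \eqref{D} there are $\delta\in(0,1)$ and nested partitions $\mathcal D_j$, $j\in\mathbb Z$, of $M$ up to null sets into \emph{cubes} \cite{Ch}. Each $Q\in\mathcal D_j$ has a centre $x_Q$ with
\[
B(x_Q,c\ell_Q)\subset Q\subset B(x_Q,C\ell_Q),\qquad\ell_Q=\delta^j.
\]
We regard cubes of different generations as distinct, and $Q\subset S$ includes the requirement $\ell_Q\le\ell_S$.

(iv) Let $e^{-tL}$ be a symmetric Markov semigroup, $1<s<\infty$ and $k\in\{1,2\}$. By \cite[Chapters III, IV]{St70},
\begin{equation}\label{stein}
\Big\|\sup_{t>0}|e^{-tL}w|\Big\|_s+\Big\|\Big(\int_0^\infty|(tL)^ke^{-tL}w|^2\frac{dt}t\Big)^{1/2}\Big\|_s\le C_s\|w\|_s,
\end{equation}
where $C_s$ depends only on $s$. By Khintchine's inequality, the square function bound extends to $w$ with values in a Hilbert space.

Now let $\mathbf M=M_1\times\dots\times M_N$, where each factor satisfies \eqref{D} and $(\mathrm P_2)$. We write $\nabla_i$, $\Delta_i$, $P_t^i$ for the operators acting in the $i$th variable. For $A\subset\{1,\dots,N\}$ we put
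\[
\nabla_A=(\nabla_i)_{i\in A},\qquad\Delta_A=\sum_{i\in A}\Delta_i,\qquad P_t^A=\prod_{i\in A}P_t^i .
\]
The full operators carry no index, and $P_t^{(i)}=\prod_{j\ne i}P_t^j$. The operator $T_i=\Delta_i\Delta^{-1}$ is defined by the joint spectral theorem. The next lemma is standard (compare \cite{BB}); we include the proof to exhibit the constants.

\begin{lemma}\label{mart}
Let $1<s<\infty$, $2<p<\infty$, $k\in\{1,2\}$ and $\varphi\ge0$. With constants depending only on $s$ and $p$,
\begin{gather}
\Big\|\Big(\sum_i\int_0^\infty|(t\Delta)^kP_tT_iw|^2\frac{dt}t\Big)^{1/2}\Big\|_s\lesssim\|w\|_s,\label{square}\\
\int_0^\infty\!\!\int_{\mathbf M}P^A_t\varphi\,|\nabla_AP^A_tf|^2\,dt\lesssim\|\varphi\|_{(p/2)'}\|f\|_p^2.\label{conical}
\end{gather}
\end{lemma}

\begin{proof}
By density we may take $w,f\in C_c^\infty(\mathbf M)$. Let $(X_t)$ be the diffusion generated by $-\Delta$, with the Riemannian measure as its initial distribution. It is stationary and reversible. So $P_tw(X_t)$, with $t$ running from $T$ down to $0$, is a continuous martingale with final value $w(X_0)$. The Burkholder--Davis--Gundy and Doob inequalities give
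\begin{equation}\label{bdg}
\E\Big(\int_0^T|\nabla P_tw|^2(X_t)\,dt\Big)^{s/2}\le C_s\|w\|_s^s .
\end{equation}
Since $\int P_t\varphi\cdot F=\E[\varphi(X_0)F(X_t)]$, H\"older's inequality yields \eqref{conical} for $A=\{1,\dots,N\}$. For general $A$, apply this with the remaining variables fixed and use H\"older's inequality in those variables.

For signs $\varepsilon_i$, \eqref{bdg} also gives
\[
\Big|\Big\langle\sum_i\varepsilon_iT_iw,f\Big\rangle\Big|
=2\Big|\int_0^\infty\sum_i\varepsilon_i\langle\nabla_iP_tw,\nabla_iP_tf\rangle\,dt\Big|\lesssim\|w\|_s\|f\|_{s'}.
\]
By Khintchine's inequality, $\|(\sum_i|T_iw|^2)^{1/2}\|_s\lesssim\|w\|_s$. Now \eqref{square} follows from the Hilbert-valued form of \eqref{stein}.
\end{proof}

\section{Weighted Estimates on One Factor}\label{sec:one}

In this section $M$ satisfies \eqref{D} and $(\mathrm P_{q_0})$, with $1\le q_0<2$. We turn the Poincar\'e inequality into two weighted $L^2$ estimates. The weight is arbitrary, and on the left-hand side it is averaged only at the scale $\sqrt t$. Both features are needed on products.

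\begin{proposition}\label{weighted}
Let $0<\gamma<2/q_0-1$. There are $K\ge1$ and $C$, depending only on $\gamma$, $q_0$ and the constants in \eqref{D} and $(\mathrm P_{q_0})$, with the following property. If $g\in C_c^\infty(M)$ and $\theta>0$ belongs to $L^s(M)$ for some $1<s<\infty$, then
\begin{gather}
\int_M\frac{|\nabla P_{2t}g|^2}{P_t[(P_{Kt}\theta)^\gamma]}\le C\int_M\frac{|\nabla g|^2}{\theta^\gamma}\qquad\forall t>0,\label{W1}\\
\int_0^\infty\!\!\int_M\frac{|\Delta P_tg|^2}{(P_{Kt}\theta)^\gamma}\,dt\le C\int_M\frac{|\nabla g|^2}{\theta^\gamma}.\label{W2}
\end{gather}
\end{proposition}

Throughout the section we put $u=|\nabla g|^{q_0}$. We shall use the following consequence of Fubini's theorem and \eqref{D}: for $F\ge0$ and $U\subset M$,
\begin{equation}\label{fubini}
\int_UF\lesssim\int_{\{x:\,d(x,U)<r\}}F_{B(x,r)}\,d\mu(x).
\end{equation}

\begin{lemma}\label{local}
There is $K_0\ge1$ such that, for all $x\in M$ and $t>0$,
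\[
(|\nabla P_tg|^2)_{B(x,\sqrt t)}\lesssim\big(P_{K_0t}u(x)\big)^{2/q_0}.
\]
\end{lemma}

\begin{proof}
Let $B=B(x,\sqrt t)$ and $H=(P_{K_0t}u(x))^{1/q_0}$. The lower bound in \eqref{gauss} gives
\[
u_{2^kB}\le C_{K_0}e^{C4^k/K_0}H^{q_0},\qquad k\ge0.
\]
By the Poincar\'e inequality and telescoping,
\[
(|g-g_B|)_{2^kB}\le C_{K_0}2^ke^{C4^k/K_0}\sqrt t\,H .
\]
If $K_0$ is large, the upper bounds in \eqref{gauss} and the identity $P_t1=1$ therefore give
\[
|P_tg-g_B|+t|\Delta P_tg|\lesssim\sqrt t\,H\qquad\text{on }2B.
\]
The lemma follows from Caccioppoli's inequality
\[
\int_B|\nabla G|^2\lesssim\int_{2B}\big(t^{-1}G^2+|G||\Delta G|\big),
\]
applied to $G=P_tg-g_B$.
\end{proof}

\begin{proof}[Proof of \eqref{W1}]
Let $\tau=2K_0t$, and fix any $K\ge4K_0$. If $y\in B(x,\sqrt{2t})$, then \eqref{gauss} and \eqref{harnack} give
\[
P_t[(P_{Kt}\theta)^\gamma](y)\gtrsim\inf_{B(y,\sqrt t)}(P_{Kt}\theta)^\gamma\gtrsim(P_\tau\theta(x))^\gamma .
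\]
By \eqref{fubini} and Lemma~\ref{local}, the left side of \eqref{W1} is thus at most a constant times $\int(P_\tau u)^{2/q_0}(P_\tau\theta)^{-\gamma}$. Put $a=\gamma q_0/(2-q_0)$, so that $a<1$. By the inequalities of H\"older and Jensen,
\[
(P_\tau u)^{2/q_0}\le P_\tau(|\nabla g|^2\theta^{-\gamma})\,\big(P_\tau(\theta^a)\big)^{\gamma/a}\le P_\tau(|\nabla g|^2\theta^{-\gamma})\,(P_\tau\theta)^\gamma .
\]
Divide by $(P_\tau\theta)^\gamma$ and integrate over $M$.
\end{proof}

The estimate \eqref{W2} requires orthogonality between different scales. For a cube $Q$ set
\[
I_Q=[\delta^2\ell_Q^2,\ell_Q^2),\qquad a_Q=\int_{I_Q}\int_Q|\Delta P_tg|^2\,dt .
\]
The sets $Q\times I_Q$ partition $M\times(0,\infty)$ up to a null set.

\begin{lemma}\label{half}
There are constants $K_1,C_1$ such that, for every cube $S$,
\[
\mu\Big\{x\in S:\sum_{Q:\ x\in Q\subset S}\frac{a_Q}{\mu(Q)}>C_1H_S^2\Big\}\le\frac{\mu(S)}2,
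\qquad H_S:=\big(P_{K_1\ell_S^2}u(x_S)\big)^{1/q_0}.
\]
\end{lemma}

\begin{proof}
Write $\ell=\ell_S$. Take $K_1$ from \eqref{tail}, with $\Lambda\ge2K_0$ so large that $S\subset B(x_S,\Lambda\ell)$. By \eqref{gauss}, the integral of $u$ over $B(x_S,2\Lambda\ell)$ is at most $C\mu(S)H_S^{q_0}$. Since $\HL$ is of weak type $(1,1)$, there is a compact set $F\subset S$ with $\mu(F)\ge\frac34\mu(S)$ and
\[
P_tu(x)\lesssim H_S^{q_0}\qquad\forall x\in F,\quad\forall t\le2K_0\ell^2 .
\]
Let $\rho=d(\cdot,F)$, and choose $b\ge2$ with $\operatorname{diam}Q\le b\,\delta\ell_Q$ for all cubes $Q$. Lemma~\ref{local} and \eqref{harnack} show that
\begin{equation}\label{nearF}
(|\nabla P_tg|^2)_{B(y,\sqrt t)}\lesssim H_S^2\qquad\text{if }t\le\ell^2,\quad\rho(y)\le(2b+1)\sqrt t.
\end{equation}

Fix a smooth $\zeta:[0,\infty)\to[0,1]$ which equals $1$ on $[0,b]$ and $0$ on $[2b,\infty)$. Put
\[
\chi_t=\zeta(\rho/\sqrt t),\qquad e(t)=\int\chi_t^2|\nabla P_tg|^2 .
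\]
An integration by parts gives
\[
e'(t)=2\int\chi_t\,\partial_t\chi_t\,|\nabla P_tg|^2-2\int\chi_t^2|\Delta P_tg|^2+4\int\chi_t\,\Delta P_tg\;\nabla\chi_t\cdot\nabla P_tg .
\]
The function $|\partial_t\chi_t|+|\nabla\chi_t|^2$ is $O(1/t)$ and vanishes unless $b\sqrt t\le\rho\le2b\sqrt t$. By Young's inequality, \eqref{fubini} and \eqref{nearF}, for $t\le\ell^2$,
\[
\int\chi_t^2|\Delta P_tg|^2\le-e'(t)+\frac{CH_S^2}t\,\mu\big\{(b-1)\sqrt t\le\rho\le(2b+1)\sqrt t\big\}.
\]
In the same way $e(t)\lesssim H_S^2\mu(S)$. A given point lies in the last set only for $t$ in an interval of bounded $dt/t$ measure, and only if it lies within $(2b+1)\ell$ of $S$. Integrating in $t$, we obtain
\[
\int_0^{\ell^2}\!\!\int\chi_t^2|\Delta P_tg|^2\,dt\lesssim H_S^2\mu(S).
\]
If $Q\subset S$ meets $F$, then $\chi_t=1$ on $Q$ for $t\in I_Q$. Consequently
\[
\int_F\ \sum_{Q:\ x\in Q\subset S}\frac{a_Q}{\mu(Q)}\,d\mu(x)\le\sum_{Q\subset S,\ Q\cap F\ne\emptyset}a_Q\lesssim H_S^2\mu(S).
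\]
Chebyshev's inequality on $F$ finishes the proof.
\end{proof}

We pass from this local statement to a global one by the stopping argument of sparse domination \cite{Le}.

\begin{lemma}\label{sparse}
Let $\mathcal F$ be a family of cubes. Suppose that $H_Q\le\Phi$ on $Q$ for every $Q\in\mathcal F$. Then
\[
\sum_{Q\in\mathcal F}a_Q\le2C_1\int_{\bigcup\mathcal F}\Phi^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\mathcal F$ is finite, and we use induction on its cardinality. The maximal cubes of $\mathcal F$ are disjoint, so we may also assume that all its members lie in one cube $S\in\mathcal F$. Call $Q\subset S$ \emph{heavy} if
\[
\sum_{R:\ Q\subset R\subset S}\frac{a_R}{\mu(R)}>C_1H_S^2 .
\]
By Lemma~\ref{half}, the union $U$ of the heavy cubes has measure at most $\mu(S)/2$. In particular $S$ is not heavy. For $x\in S$, the sum of $a_Q/\mu(Q)$ over the non-heavy cubes $Q\subset S$ containing $x$ is at most $C_1H_S^2$. Hence
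\[
\sum_{Q\subset S\text{ not heavy}}a_Q\le C_1H_S^2\mu(S)\le2C_1\int_{S\setminus U}\Phi^2 .
\]
The heavy members of $\mathcal F$ form a smaller family contained in $U$, to which the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of \eqref{W2}]
Take $K=\max(4K_0,2K_1\delta^{-2})$. Choose $\gamma<\gamma_1<2/q_0-1$ and define $m$ by $1/m=1/q_0-\gamma_1/2$. Then $1<m<2$. For $\lambda>0$ put
\[
\theta_\lambda=\max(1,\theta/\lambda),\qquad v=|\nabla g|\,\theta_\lambda^{-\gamma_1/2}.
\]
Let $\mathcal F$ consist of the cubes $Q$ such that $P_{Kt}\theta(x)\le\lambda$ for some $(x,t)\in Q\times I_Q$. For such $Q$, \eqref{harnack} gives $P_{K_1\ell_Q^2}\theta_\lambda(x_Q)\lesssim1$. By H\"older's inequality and \eqref{harnack} again,
\[
H_Q\le\big(P_{K_1\ell_Q^2}(v^m)(x_Q)\big)^{1/m}\big(P_{K_1\ell_Q^2}\theta_\lambda(x_Q)\big)^{\gamma_1/2}\lesssim\inf_Q\big(\HL(v^m)\big)^{1/m}.
\]
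Since $\HL$ is bounded on $L^{2/m}$, Lemma~\ref{sparse} yields
\[
\iint_{\{(x,t):\,P_{Kt}\theta(x)\le\lambda\}}|\Delta P_tg|^2\,d\mu\,dt\lesssim\int_M|\nabla g|^2\max(1,\theta/\lambda)^{-\gamma_1}.
\]
Integrate against $\lambda^{-\gamma-1}d\lambda$ over $(0,\infty)$. Because $0<\gamma<\gamma_1$, this gives \eqref{W2}.
\end{proof}

\section{Proof of Sufficiency: Summing over the Coordinates}\label{sec:suff}

We first describe the idea. If the $L^q$ inequalities of the factors are added up, a power of $N$ is lost. Weighted $L^2$ inequalities add up with no loss, and a suitable weight recovers the $L^q$ norm, as in extrapolation theory \cite{RdF}. The price is that the $i$th coordinate returns its own weight, which is essentially $P_t^{(i)}P^i_{Kt}\theta$. We need one function that dominates these weights for all $i$ and $t$. This is the purpose of the next lemma, whose proof uses a bootstrap in the manner of Nagel, Stein and Wainger \cite{NSW}.

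\begin{lemma}\label{maximal}
For $\kappa\ge1$ define on $\mathbf M$
\[
S_{i,\kappa}w=\sup_{t>0}\ \sup_{0\le\sigma\le\kappa t}P^i_\sigma P_t|w|.
\]
If $1<s<2$, then $\|\max_iS_{i,\kappa}w\|_s\le C\|w\|_s$, where $C$ depends only on $s$ and $\kappa$.
\end{lemma}

\begin{proof}
Let $m(\kappa)\ge1$ be the best constant. Applying the maximal inequality \eqref{stein} twice, we get $\|S_{i,\kappa}w\|_s\le C_s\|w\|_s$. So $m(\kappa)\le C_sN$ for every $\kappa$.

Let $0\le w\in L^2\cap L^s$, and put $b_i=\sup_t|t\Delta P_tT_iw|$. Since $\Delta_i=\Delta T_i$,
\[
P^i_\sigma P_tw=P_tw-\int_0^\sigma P^i_\tau P_{t/2}\big(\Delta P_{t/2}T_iw\big)\,d\tau .
\]
It follows that
\begin{equation}\label{recur}
S_{i,\kappa}w\le\sup_tP_tw+2\kappa\,S_{i,2\kappa}b_i .
\end{equation}
Let $v=(\sum_ib_i^2)^{1/2}$. We apply the elementary bound
\[
\sup_t|\psi(t)|^2\le\int_0^\infty\big(|\psi(t)|^2+|t\psi'(t)|^2\big)\frac{dt}t
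\]
to $\psi(t)=t\Delta P_tT_iw$. Together with \eqref{square}, it gives $\|v\|_s\lesssim\|w\|_s$.

Write $b_i=u_i^{s/2}v^{1-s/2}$, where $u_i=b_i^{2/s}v^{1-2/s}$ on $\{v>0\}$ and $u_i=0$ elsewhere. Then $\sum_iu_i^s=v^s$. H\"older's inequality for the kernels of the operators $P^i_\sigma P_t$ gives
\[
\max_iS_{i,2\kappa}b_i\le\Big(\sum_i(S_{i,2\kappa}u_i)^s\Big)^{1/2}\Big(\max_iS_{i,2\kappa}v\Big)^{1-s/2}.
\]
The first factor has $L^2$ norm at most $C_s\|v\|_s^{s/2}$. The second has $L^{2s/(2-s)}$ norm at most $(m(2\kappa)\|v\|_s)^{1-s/2}$. With $\vartheta=1-s/2\in(0,1)$, \eqref{recur} now shows that $m(\kappa)\le C_s\kappa\,m(2\kappa)^\vartheta$. By iteration,
\[
m(\kappa)\le(C_sN)^{\vartheta^n}\prod_{k=0}^{n-1}(C_s2^k\kappa)^{\vartheta^k}.
\]
Let $n\to\infty$. The first factor tends to $1$ and the product converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suff}]
Let $p=q'$, and let $g,f\in C_c^\infty(\mathbf M)$ with $g\ne0$. By duality, it suffices to show that
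\begin{equation}\label{goal}
|\langle\Delta^{1/2}g,f\rangle|\lesssim\|\nabla g\|_q\|f\|_p .
\end{equation}
Let $A$ be a uniformly distributed random subset of $\{1,\dots,N\}$. Then $\E[\Delta_A\Delta_{A^c}]=\frac14\sum_{i\ne j}\Delta_i\Delta_j$, and hence
\begin{equation}\label{split}
\Delta^{1/2}=\sum_i\Delta_i^2\Delta^{-3/2}+4\,\E\big[\Delta_A\Delta_{A^c}\Delta^{-3/2}\big].
\end{equation}
We estimate the two parts separately.

Since $q>q_0$, we can choose $\gamma$ with
\[
\frac2q-1<\gamma<\min\Big\{\frac2{q_0}-1,\ 2\Big(\frac2q-1\Big)\Big\}.
\]
Then $\gamma<1$, the exponent $s=\gamma q/(2-q)$ lies in $(1,2)$, and $s/\gamma=(p/2)'$. Let $K$ be given by Proposition~\ref{weighted}; it is the same for all factors. To a positive function $h\in L^q(\mathbf M)$ and a non-empty set $A$ we attach the weights
\[
\theta=h^{(2-q)/\gamma},\qquad\varphi_A=\Big(\max_{i\in A}\ \sup_{t>0}P^i_{(K-1)t}P^A_t\theta\Big)^\gamma .
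\]
Lemma~\ref{maximal}, applied on $\prod_{i\in A}M_i$ with the other variables fixed, gives
\begin{equation}\label{phi}
\|\varphi_A\|_{(p/2)'}\lesssim\|\theta\|_s^\gamma=\|h\|_q^{2-q}.
\end{equation}
We shall also use the following fact. If $P$ is a symmetric Markov operator and $\alpha>0$, the Cauchy--Schwarz inequality gives $|Pv|^2\le P(|v|^2/\alpha)\,P\alpha$, and so
\begin{equation}\label{convex}
\int\frac{|Pv|^2}{P\alpha}\le\int\frac{|v|^2}\alpha .
\end{equation}

\smallskip
\textbf{The diagonal part.} Choose a positive $h\ge|\nabla g|$ with $\|h\|_q\le2\|\nabla g\|_q$. Let $\varphi$ be the weight attached to $h$ and $\{1,\dots,N\}$. By the spectral theorem,
\[
\sum_i\langle\Delta_i^2\Delta^{-3/2}g,f\rangle=c\sum_i\int_0^\infty\langle\Delta_iP_tg,\ t\Delta P_tT_if\rangle\,\frac{dt}{\sqrt t}.
\]
The square of this quantity is at most a constant times
\begin{equation}\label{diag}
\Big(\sum_i\int_0^\infty\!\!\int\frac{|\Delta_iP_tg|^2}\varphi\,dt\Big)\Big(\int\varphi\sum_i\int_0^\infty|t\Delta P_tT_if|^2\frac{dt}t\Big).
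\end{equation}
By \eqref{square} and \eqref{phi}, the second factor is $\lesssim\|h\|_q^{2-q}\|f\|_p^2$.

For the first factor, put $\alpha=(P^i_{Kt}\theta)^\gamma$. Jensen's inequality gives
\[
P^{(i)}_t\alpha\le(P^i_{(K-1)t}P_t\theta)^\gamma\le\varphi .
\]
Since $\Delta_iP_tg=P_t^{(i)}\Delta_iP^i_tg$, we can apply \eqref{convex}, and then \eqref{W2} in the $i$th variable. We obtain
\[
\int_0^\infty\!\!\int\frac{|\Delta_iP_tg|^2}\varphi\,dt\le\int_0^\infty\!\!\int\frac{|\Delta_iP^i_tg|^2}{(P^i_{Kt}\theta)^\gamma}\,dt\lesssim\int|\nabla_ig|^2h^{q-2}.
\]
The sum over $i$ is $\lesssim\|h\|_q^q$. Thus \eqref{diag} is $\lesssim\|h\|_q^2\|f\|_p^2$, as required.

\smallskip
\textbf{The off-diagonal part.} Fix $A$ such that $A$ and $A^c$ are non-empty, and put
\[
g_t=t\Delta_{A^c}P^{A^c}_{3t}g .
\]
This function is smooth and compactly supported in the variables of $A$. By the spectral theorem and an integration by parts in those variables,
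\begin{equation}\label{off}
\langle\Delta_A\Delta_{A^c}\Delta^{-3/2}g,f\rangle=c\int_0^\infty\langle\nabla_AP^A_{2t}g_t,\ \nabla_AP^A_tf\rangle\,\frac{dt}{\sqrt t}.
\end{equation}
The gradient $\nabla_A$ commutes with the operators acting in the variables of $A^c$. Apply the Hilbert-valued square function bound \eqref{stein} in those variables to $\nabla_Ag$. It provides a positive $h$ with
\[
\int_0^\infty|\nabla_Ag_t|^2\frac{dt}t\le h^2,\qquad\|h\|_q\lesssim\|\nabla g\|_q .
\]
Let $\theta$ and $\varphi_A$ be attached to this $h$. The square of \eqref{off} is at most a constant times
\begin{equation}\label{off2}
\Big(\int_0^\infty\!\!\int\frac{|\nabla_AP^A_{2t}g_t|^2}{P^A_t\varphi_A}\,\frac{dt}t\Big)\Big(\int_0^\infty\!\!\int P^A_t\varphi_A\,|\nabla_AP^A_tf|^2\,dt\Big).
\end{equation}
By \eqref{conical} and \eqref{phi}, the second factor is $\lesssim\|h\|_q^{2-q}\|f\|_p^2$.

For the first factor, fix $i\in A$ and put $A'=A\setminus\{i\}$ and $\alpha=P^i_t[(P^i_{Kt}\theta)^\gamma]$. By Jensen's inequality,
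\[
P^{A'}_{2t}\alpha=P^A_tP^{A'}_t\big[(P^i_{Kt}\theta)^\gamma\big]\le P^A_t\big[(P^i_{(K-1)t}P^A_t\theta)^\gamma\big]\le P^A_t\varphi_A .
\]
Since $\nabla_iP^A_{2t}g_t=P^{A'}_{2t}\nabla_iP^i_{2t}g_t$, \eqref{convex} and \eqref{W1} give
\[
\int\frac{|\nabla_iP^A_{2t}g_t|^2}{P^A_t\varphi_A}\le\int\frac{|\nabla_iP^i_{2t}g_t|^2}\alpha\lesssim\int|\nabla_ig_t|^2h^{q-2}.
\]
Sum over $i\in A$ and integrate against $dt/t$. The first factor in \eqref{off2} is therefore $\lesssim\|h\|_q^q$.

Hence the absolute value of \eqref{off} is $\lesssim\|\nabla g\|_q\|f\|_p$, uniformly in $A$. In view of \eqref{split}, this proves \eqref{goal}.
\end{proof}

\section{Proof of Necessity: Testing on Tensor Powers}\label{sec:nec}

In this section we prove Theorem~\ref{main}. The main point is that (c) improves itself when it is tested on tensor powers. On $M$ alone, (c) charges a gradient $\xi$ the amount $\xi^q$. The powers $M^N$ reduce this to $\min(\xi^2,\xi^q)$, which makes cut-off functions cheap enough to localize the inequality. A similar passage from a dimension-free statement to a Poincar\'e inequality is known for concentration of measure \cite{GRS}.

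In the two lemmas below, $M$ satisfies \eqref{D}, $(\mathrm P_2)$ and (c). Constants may depend on $M$ and $q$.

\begin{lemma}\label{tensor}
Let $\phi\ge0$ be Lipschitz with compact support, and let $t>0$. Put $\xi=\sqrt t\,|\nabla\phi|/\phi$ on $\{\phi>0\}$. Then
\[
\langle\phi-P_t\phi,\ \phi^{q-1}\rangle\lesssim\int_{\{\phi>0\}}\min(\xi^2,\xi^q)\,\phi^q .
\]
\end{lemma}

\begin{proof}
Normalize $\|\phi\|_q=1$. Let $\eta$ be the left side and $J$ the integral on the right. We have $0\le\eta\le1$, and we may assume $\eta>0$. Take
\[
N=\lceil1/\eta\rceil\le2/\eta,\qquad G(x_1,\dots,x_N)=\phi(x_1)\cdots\phi(x_N).
\]
By approximation, (c) applies to $G$. Since $\|G^{q-1}\|_{q'}=1$,
\[
\|G-P_tG\|_q\ge\langle G-P_tG,\ G^{q-1}\rangle=1-(1-\eta)^N\ge1-e^{-1}.
\]
Let $\xi_1,\dots,\xi_N$ be independent copies of $\xi$ under the probability measure $\phi^q\mu$. Separating the indices with $\xi_i\le1$ from the others, and using $q<2$, we get
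\begin{align*}
t^{q/2}\|\nabla G\|_q^q=\E\Big(\sum_i\xi_i^2\Big)^{q/2}
&\le\big(N\,\E[\xi_1^2\one_{\{\xi_1\le1\}}]\big)^{q/2}+N\,\E[\xi_1^q\one_{\{\xi_1>1\}}]\\
&\le(NJ)^{q/2}+NJ .
\end{align*}
So (c) forces $NJ\gtrsim1$, which gives $\eta\lesssim J$.
\end{proof}

For a ball $B$ of radius $r$ we write
\[
E(g,B)=r\big((|\nabla g|^q)_{3B}\big)^{1/q}.
\]

\begin{lemma}\label{small}
For every $\beta>0$ there is $E_0>0$ with the following property. If $B$ is a ball, $g:M\to[0,1]$ is locally Lipschitz and $E(g,B)\le E_0$, then $(|g-g_B|)_B\le\beta$.
\end{lemma}

\begin{proof}
Let $r$ be the radius of $B$. Let $0<\varepsilon<1$ and $R>1$ be parameters, and put $\tau=\varepsilon r$ and $t=\tau^2$. Define a probability measure on $M\times M$ by
\[
d\nu(x,y)=\frac{\one_B(x)\,\one_{B(x,\tau)}(y)}{\mu(B)\,V(x,\tau)}\,d\mu(x)\,d\mu(y).
\]

\textbf{Step 1.} We claim that every locally Lipschitz $v$ with $|v|\le1$ satisfies
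\begin{equation}\label{osc}
\int|v(x)-v(y)|^2\,d\nu\lesssim\varepsilon^2+\varepsilon^qE(v,B)^q .
\end{equation}
Take $0\le\chi\le1$ equal to $1$ on $2B$ and to $0$ outside $3B$, with $|\nabla\chi|\le1/r$. We apply Lemma~\ref{tensor} to $\phi=\chi^{2/q}(2+v)$. Here
\[
\phi^q\le9\chi^2,\qquad\xi\le\tau\big(2|\nabla\chi|/\chi+|\nabla v|\big).
\]
For $a,b\ge0$ we have $\min\{(a+b)^2,(a+b)^q\}\le4a^2+4b^q$. So the right side in Lemma~\ref{tensor} is at most a constant times
\[
\tau^2\int|\nabla\chi|^2+\tau^q\int_{3B}|\nabla v|^q\lesssim\mu(B)\big(\varepsilon^2+\varepsilon^qE(v,B)^q\big).
\]
Since $P_t1=1$, the left side equals
\[
\frac12\iint\big(\phi(x)-\phi(y)\big)\big(\phi(x)^{q-1}-\phi(y)^{q-1}\big)\,p_t(x,y)\,d\mu(x)\,d\mu(y).
\]
The integrand is non-negative, and $\phi=2+v\in[1,3]$ on $2B$. The lower bound in \eqref{gauss} now gives \eqref{osc}.

\textbf{Step 2.} Apply \eqref{osc} to $\cos(\lambda g)$ and $\sin(\lambda g)$, add the results, and average over $\lambda\in[0,R]$. Since
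\[
\frac1R\int_0^R|e^{i\lambda a}-1|^2\,d\lambda\gtrsim\min(R^2a^2,1),
\]
we obtain
\begin{equation}\label{saw}
\int\min\big(R^2|g(x)-g(y)|^2,1\big)\,d\nu\lesssim\varepsilon^2+(\varepsilon R)^qE(g,B)^q\lesssim\varepsilon^2,
\end{equation}
provided that $E(g,B)\le E_0:=\varepsilon^{2/q-1}/R$.

By the Keith--Zhong theorem, $(\mathrm P_s)$ holds for some $1<s<2$. Where $|g(x)-g(y)|\le1/R$ we use \eqref{saw} and H\"older's inequality. The complementary set has $\nu$-measure $\lesssim\varepsilon^2$, and $|g(x)-g(y)|\le1$ there. Therefore
\begin{equation}\label{sbound}
\int|g(x)-g(y)|^s\,d\nu\lesssim(\varepsilon/R)^s+\varepsilon^2 .
\end{equation}

\textbf{Step 3.} Consider the locally Lipschitz function
\[
\tilde g(x)=\frac{\int(\tau-d(x,y))_+\,g(y)\,d\mu(y)}{\int(\tau-d(x,y))_+\,d\mu(y)} .
\]
The map $g\mapsto\tilde g$ preserves constants, and the denominator is comparable to $\tau V(x,\tau)$. Hence, for almost every $x$,
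\[
|\tilde g(x)-g(x)|+\tau|\nabla\tilde g(x)|\lesssim\frac1{V(x,\tau)}\int_{B(x,\tau)}|g(y)-g(x)|\,d\mu(y).
\]
Applying $(\mathrm P_s)$ to $\tilde g$ and using \eqref{sbound}, we find
\[
(|g-g_B|)_B\lesssim\frac1\varepsilon\Big(\int|g(x)-g(y)|^s\,d\nu\Big)^{1/s}\lesssim\frac1R+\varepsilon^{2/s-1}.
\]
The implicit constant does not depend on $B$, $\varepsilon$ or $R$. It remains to take $R$ large and $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{(a)$\Rightarrow$(b).} By the Keith--Zhong theorem, $(\mathrm P_{q_0})$ holds for some $q_0<q$. Apply Theorem~\ref{suff}.

\textbf{(b)$\Rightarrow$(c).} By the spectral theorem,
\[
g-P_tg=\frac1{\sqrt\pi}\int_0^\infty\Big(\frac1{\sqrt\sigma}-\frac{\one_{\{\sigma>t\}}}{\sqrt{\sigma-t}}\Big)P_\sigma\Delta^{1/2}g\,d\sigma .
\]
The scalar kernel in parentheses has $L^1$ norm $4\sqrt t$, and $P_\sigma$ is a contraction on $L^q$.

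\textbf{(c)$\Rightarrow$(a).} By \eqref{D}, we can fix $\beta>0$ such that $8\beta\mu(B)<\mu(B')$ whenever $B'\subset B$ are balls and the radius of $B'$ is half that of $B$. Let $E_0$ be given by Lemma~\ref{small}. Let $g$ be locally Lipschitz, and let $m_B$ denote a median of $g$ on $B$.

For $\lambda>E(g,B)/E_0$, Lemma~\ref{small} applies to the two functions
\[
\min\{(g-m_B)_\pm/\lambda,\ 1\}.
\]
Each vanishes on at least half of $B$, so its mean over $B$ is at most $2\beta$. Therefore
\[
\mu\{x\in B:|g(x)-m_B|\ge\lambda\}\le4\beta\mu(B)<\tfrac12\mu(B')
\]
for every $B'$ as above. By the definition of a median, this implies
\begin{equation}\label{median}
|m_{B'}-m_B|\le E(g,B)/E_0 .
\end{equation}

Now let $B$ have radius $r$, and let $x\in B$. We apply \eqref{median} to the pairs
\[
B\subset2B,\qquad B(x,r)\subset2B,\qquad B(x,2^{-k-1}r)\subset B(x,2^{-k}r),\quad k\ge0 .
\]
Since $g$ is continuous, summation gives
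\[
|g(x)-m_B|\lesssim r\,\big(\HL(|\nabla g|^q\one_{6B})(x)\big)^{1/q}.
\]
The operator $\HL$ is of weak type $(1,1)$ and $1/q<1$. So Kolmogorov's inequality yields
\[
(|g-m_B|)_B\lesssim r\big((|\nabla g|^q)_{6B}\big)^{1/q}.
\]
This gives \eqref{weakP}, and hence \eqref{P}.
\end{proof}

We record a consequence for the whole range of exponents.

\begin{corollary}\label{range}
Let $M$ satisfy \eqref{D} and $(\mathrm P_2)$, and put $q_*=\inf\{s\ge1:(\mathrm P_s)\text{ holds}\}$, so that $q_*<2$.
\begin{enumerate}
\item For $1<q<\infty$, the dimension-free reverse Riesz inequality in $L^q$ holds if and only if $q>q_*$. In particular, its validity is invariant under bi-Lipschitz changes of the metric of $M$.
\item For $q_*<q\le2$, the norms $\|\Delta^{1/2}g\|_q$ and $\|\nabla g\|_q$ are equivalent on $C_c^\infty(M^N)$, uniformly in $N$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $q>1$, \eqref{P} holds exactly when $q>q_*$, by Section~\ref{sec:prelim}(i). The conditions \eqref{D} and \eqref{weakP} are bi-Lipschitz invariant. Now combine Theorem~\ref{main} with the universal bounds of \cite{CJLL} recalled in the introduction.
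\end{proof}

For example, if $M$ is bi-Lipschitz to $\mathbb R^n$, then $q_*=1$. So \eqref{RR} holds uniformly on the powers of $M$ for every $1<q<\infty$, although $(\mathrm R_{q'})$ may fail on $M$ itself.

\begin{remark}
The hypothesis $(\mathrm P_2)$ is used in both directions of Theorem~\ref{main}. Our argument does not decide whether the dimension-free inequality holds for all $q$ when $M=\mathbb R^n\#\mathbb R^n$, $n\ge3$. On that manifold $(\mathrm P_2)$ fails, while \eqref{RR} holds for all $1<q<\infty$ by \cite{He1}.
\end{remark}

\section{Reverse Riesz on a Surface with Two Ends}\label{sec:ex}

We finish by showing that the dimension-free inequality is strictly stronger than \eqref{RR}. For $1<d<2$, let $\Sigma_d$ be $\mathbb R\times\mathbb S^1$ with the metric
\[
dx^2+(1+x^2)^{d-1}\,d\omega^2 .
\]
It is a smooth counterpart of the broken line with measure $|x|^{d-1}dx$, on which the reverse inequality was studied in \cite{He1}. We use the following result of He \cite[Theorem A(i) and Remark 1.1]{He2}. If $\sigma$ is a positive Lipschitz function on a complete manifold and $\mathrm{Ric}\ge-C\sigma^{-2}$, then
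\begin{equation}\label{He}
\|\Delta^{1/2}g\|_q\lesssim\|\nabla g\|_q+\|g/\sigma\|_q,\qquad g\in C_c^\infty,\quad1<q<\infty .
\end{equation}

\begin{theorem}
The surface $\Sigma_d$ satisfies \eqref{D} and $(\mathrm P_2)$. The dimension-free reverse Riesz inequality in $L^q$ holds on it if and only if $q>d$. Nevertheless, \eqref{RR} holds on $\Sigma_d$ for every $1<q<d$.
\end{theorem}

\begin{proof}
Put $\sigma=1+|x|$. The curvature is $O(\sigma^{-2})$. Consider first a ball of radius $r$ with centre $z$, where $r\le c\,\sigma(z)$ for a small constant $c$. For such balls, doubling and \eqref{weakP} with any exponent follow from the Bishop--Gromov theorem and Buser's inequality; see \cite[Chapter 5]{SC}.

Every other ball $B$ has volume comparable to $r^d$ and satisfies
\[
B\subset\Omega_R\subset CB,\qquad\Omega_R=\{|x|\le R\},
\]
with $R$ comparable to $r$. This gives \eqref{D}. The circles $\{x\}\times\mathbb S^1$ in $\Omega_R$ have length $O(R)$, and the area density $(1+x^2)^{(d-1)/2}$ is a Muckenhoupt $A_s$ weight on $\mathbb R$ for $s>d$. Use the Poincar\'e inequality on each circle, and the weighted one-dimensional Poincar\'e inequality for the circle means. This proves \eqref{weakP} with exponent $s$ for the remaining balls. So $(\mathrm P_s)$ holds for all $s>d$, and in particular for $s=2$.

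Next let $g=\max(-1,\min(x,1))$, and test on the ball of large radius $r$ centred at a point of $\{x=0\}$. Then $(\mathrm P_s)$ would give $r^d\lesssim r^s$. Thus $q_*=d$, and Corollary~\ref{range} proves the second assertion.

Finally let $1<q<d$. On each half-line, compactly supported functions satisfy Hardy's inequality
\[
\int_0^\infty|g|^q(1+x)^{d-1-q}\,dx\le\Big(\frac q{d-q}\Big)^q\int_0^\infty|g'|^q(1+x)^{d-1}\,dx .
\]
Hence $\|g/\sigma\|_q\lesssim\|\nabla g\|_q$ on $\Sigma_d$, and \eqref{He} gives \eqref{RR}.
\end{proof}

\end{document}
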